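\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\bydef}{\stackrel{\textnormal{\tiny def}}{=}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\Ran}{\operatorname{Ran}}

\begin{document}
\title{Generic symmetry of localized solutions \\ of semilinear elliptic systems on $\R^d$}
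\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Localized solutions of elliptic equations on $\R^d$ are known to be symmetric when a maximum principle or a minimizing property is at hand. Systems without such structure are usually studied by imposing a symmetry from the outset, which leaves open what solutions are lost. In this paper we show that, for a generic nonlinearity with at least two components, every localized solution is symmetric and is nondegenerate within its symmetry class. We also determine, in every dimension, exactly which symmetries occur. The proof treats the equation as a control system on the level sets of one component, and combines Sard's theorem with a computation of Lie brackets. On $\R^2$ every localized solution of a generic system is radial or dihedral, and on $\R^3$ we list all possible groups. On $\R^{16}$ the octonionic Hopf map produces robust solutions that no Euclidean symmetry accounts for.
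\end{abstract}

\section{Introduction}\label{sec:intro}

Symmetry is a central theme in the theory of semilinear elliptic equations on $\R^d$. Consider the system
\begin{equation}\label{eq:elliptic}
\Delta U + \bN(U) = 0, \qquad U = U(x) \in \R^q, \quad x \in \R^d,
\end{equation}
with $\bN\in C^1(\R^q,\R^q)$. As in \cite{BHL}, a zero $c$ of $\bN$ is \emph{hyperbolic} if $D\bN(c)$ has no eigenvalue in $[0,\infty)$. A \emph{localized solution} is a non-constant solution which tends to a hyperbolic zero as $|x|\to\infty$. For $q=1$ and smooth $\bN$, localized solutions with $U>c$ are radial \cite{GNN}. Radial symmetry is also known for positive solutions of cooperative systems \cite{BS} and for least energy solutions of gradient systems \cite{BJM}. Without positivity or minimality it can fail completely: the equation $\Delta U-U+U^3=0$ has localized solutions on $\R^2$ with trivial symmetry group \cite{AMPW}.

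For systems with no particular structure, much recent progress is computer-assisted and takes place in a symmetry class chosen in advance. Van den Berg, H\'enot and Lessard \cite{BHL} gave a general method for radial solutions of \eqref{eq:elliptic}, which requires the solution to be transverse. Planar patterns with discrete symmetry were validated in \cite{CLN,CB}. Blanco \cite{Blanco} dispensed with symmetry for the Swift-Hohenberg equation by using its variational structure. Two questions underlie this line of work. Which localized solutions of a typical system does a symmetric ansatz miss? And are the symmetric ones nondegenerate?

Equivariant dynamics suggests an answer. Under a generic equivariant perturbation, a steady state drifts along its group orbit whenever its isotropy group allows it to \cite{Field,Krupa,FSSW}. Asymmetric patterns are indeed seen to drift in non-variational models \cite{BD}, though not in all of them \cite{FH}. The abstract theory does not apply to \eqref{eq:elliptic}, because it uses nonlocal perturbations. A perturbation of $\bN$ cannot tell apart the points of a fibre $\{U=\text{const}\}$, which has positive dimension when $q<d$, and for $q=1$ it never causes drift. The closest rigorous results we know of are the generic transversality theorems for gradient systems on the line \cite{JR}, for radial solutions of gradient systems \cite{Risler}, and for radial solutions of scalar equations on a ball \cite{BP}.

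In this paper we answer both questions for all $d\ge1$ and $q\ge2$. The group-theoretic prediction turns out to be correct for $d\le3$ and false in general, since the Laplacian admits reductions which do not come from groups. The appropriate notion of symmetry is due to Mendes and Radeschi \cite{MR}.

A \emph{Laplacian algebra} with center $x_0$ is a subalgebra $\cA\subset\R[x_1,\dots,x_d]$ which contains $|x-x_0|^2$ and is preserved by $\Delta$. A function is \emph{$\cA$-symmetric} if, up to a null set, it is measurable for the $\sigma$-algebra generated by $\cA$. The model case is the algebra $\R[x]^\Gamma$ of invariants of a compact group $\Gamma\subset O(d)$, for which $\cA$-symmetric means $\Gamma$-invariant. Every localized solution $U$ is symmetric for a smallest Laplacian algebra $\cA(U)$, see Lemma~\ref{lem:AU}. We call $\cA$ \emph{rigid} if no nonzero derivation $Z:\cA\to\cA$ commutes with $\Delta$. The algebra $\R[x]$, which expresses the absence of symmetry, is not rigid. For finite $\Gamma$, the algebra $\R[x]^\Gamma$ is rigid exactly when $\Gamma$ preserves no nonzero infinitesimal Euclidean motion.

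We say that a property holds for \emph{generic} $\bN$ if it holds in both of the following senses.
\begin{itemize}
\item It holds on a residual subset of $C^k(\R^q,\R^q)$, with the topology of $C^k$ convergence on compact sets, for each $1\le k\le\infty$.
\item It holds almost surely for
\begin{equation}\label{eq:random}
\bN=\bN_0+\sum_{j\ge1}\omega_j\mathbf{M}_j .
\end{equation}
Here $\bN_0$ is any polynomial, $\mathbf{M}_j$ enumerates the monomial maps $u\mapsto u^\beta e_i$, and the $\omega_j$ are independent and uniform on $[-\epsilon_j,\epsilon_j]$. The numbers $\epsilon_j>0$ are arbitrary subject to $\sum_j\epsilon_jR^{\deg \mathbf{M}_j}<\infty$ for all $R$.
\end{itemize}
We write $L\bydef\Delta+D\bN(U):H^2\to L^2$ for the linearization at $U$.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $q\ge2$. For generic $\bN$, every localized solution $U$ of \eqref{eq:elliptic} has a rigid algebra $\cA(U)$, and $L$ is invertible on the space of $\cA(U)$-symmetric functions.
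\end{theorem}

No further restriction holds, whatever the number of components.

\begin{theorem}\label{thm:converse}
Let $d\ge1$, $q\ge2$, and let $\cA$ be a rigid Laplacian algebra on $\R^d$. For all $\bN$ in a nonempty open subset of $C^1(\R^q,\R^q)$, equation \eqref{eq:elliptic} has a localized solution with $\cA(U)=\cA$.
\end{theorem}

To prove Theorem~\ref{thm:main} we show that every $\psi\in\ker L^*$ is orthogonal to the symmetric functions. We use the value $t$ of one component of $U$ as time. The level set at height $t$ and the Cauchy data it carries then obey an evolution equation in which $\bN$ acts as a control, and $\psi$ as a covector. Sard's theorem shows that, generically, any identity satisfied by a solution may be differentiated with respect to $\bN$. Hence the covector annihilates the control fields and all their iterated brackets with the other fields of the system. The Cauchy data consist of $2q-1$ scalar functions, and with three or more of them the brackets produce all symmetric functions.

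Spatial dynamics along a prescribed family of hypersurfaces was developed in \cite{BCJLS}. The principle that a generic input satisfies only those identities which all inputs satisfy goes back to Sussmann \cite{Sussmann}. See \cite{CJT,RR} for related uses of control theory in genericity problems, and \cite{AS} for bracket generation in partial differential equations. We now spell out the classification in three examples.

\begin{example}\label{ex:plane}
On the line and in the plane all Laplacian algebras come from groups. We write $D_n$ for the dihedral group of order $2n$. The following is proven in Section~\ref{sec:plane}.
\begin{theorem}\label{thm:plane}
Let $q\ge2$ and let $\bN$ be generic. On $\R$, every localized solution is even about some point. On $\R^2$, every localized solution is radial or has symmetry group $D_n$ with $n\ge2$. There are at most countably many localized solutions up to Euclidean motions. Each of these groups occurs for an open set of $\bN$.
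\end{theorem}
\end{example}

\begin{example}\label{ex:space}
In three dimensions we use Schoenflies notation for point groups, see Section~\ref{sec:space}. Some of the groups below contain no reflection.
\begin{theorem}\label{thm:space}
Let $q\ge2$ and let $\bN$ be generic. The symmetry group of every localized solution on $\R^3$ is one of
\[
O(3),\quad D_{\infty h},\quad D_n,\ D_{nd},\ D_{nh}\ (n\ge2),\quad T,\ T_d,\ T_h,\quad O,\ O_h,\quad I,\ I_h .
\]
There are at most countably many localized solutions up to Euclidean motions. Each of these groups occurs for an open set of $\bN$.
\end{theorem}
\end{example}

\begin{example}\label{ex:octonion}
In high dimensions groups no longer suffice. The construction in Section~\ref{sec:octonion} uses the foliations of Radeschi \cite{Radeschi}; see \cite{HP} for an earlier use of inhomogeneous reductions in semilinear equations.
\begin{theorem}\label{thm:octonion}
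Let $q\ge2$. For all $\bN$ in a nonempty open subset of $C^1(\R^q,\R^q)$, there is a localized solution on $\R^{16}$ whose Euclidean symmetry group is finite and commutes with a nontrivial one-parameter group of rotations.
\end{theorem}
\end{example}

\begin{remark}[{\bf Scope of the results}]
Invertibility in a symmetry class is the hypothesis on which Newton-Kantorovich proofs rest, so generically no localized solution is out of their reach on account of degeneracy. An invertible diffusion matrix can be absorbed into $\bN$. We make no claim about a generic polynomial of fixed degree, nor about the kernel of $L$ outside the symmetry class.
\end{remark}

Here is the plan of the paper. Section~\ref{sec:algebra} constructs $\cA(U)$ and shows that invertibility implies rigidity. Section~\ref{sec:transversality} proves Theorem~\ref{thm:main}, and Section~\ref{sec:realization} proves Theorem~\ref{thm:converse}. Section~\ref{sec:applications} treats the examples. Three auxiliary lemmas are proven in the appendices.

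\section{The symmetry algebra of a localized solution}\label{sec:algebra}

In this section $\bN$ is of class $C^1$. By Lemma~\ref{lem:decay}, the function $U-c$ decays exponentially, as do the elements of the kernels of $L$ and of $L^*=\Delta+D\bN(U)^T$.

For a Laplacian algebra $\cA$ with center $0$, let $\cA_\ell$ be the space of its harmonic homogeneous elements of degree $\ell$. We also view these as functions on the unit sphere $\Sp$. Let $L^2_\cA$ be the space of $\cA$-symmetric functions in $L^2(\R^d)$; vector-valued functions are treated componentwise. Part (a) below is from \cite{MR}.

\begin{lemma}\label{lem:structure}
\textup{(a)} We have $\cA=\bigoplus_\ell\R[|x|^2]\,\cA_\ell$, and $\cA$ is finitely generated.

\textup{(b)} The space $L^2_\cA$ is the closed span of the functions $R(|x|)Y(x/|x|)\in L^2$ with $Y\in\cA_\ell$, $\ell\ge0$. In particular it reduces $\Delta$, and every $\cA$-symmetric polynomial belongs to $\cA$.
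\end{lemma}

\begin{proof}
Since $[\Delta,|x|^2]=4x\cdot\nabla+2d$, the algebra is graded. The harmonic components of a homogeneous polynomial are obtained from it by applying polynomials in $\Delta$ and $|x|^2$, which gives the decomposition. Projecting each harmonic component orthogonally onto $\cA_\ell$ defines a degree-preserving projection $\R[x]\to\cA$. It is $\cA$-linear, because on $\Sp$ it is the orthogonal projection onto an $\cA$-submodule. Hilbert's argument for rings of invariants then gives finite generation. On any ball centered at $0$, polynomials in the generators are dense among the symmetric $L^2$ functions, and (b) follows.
\end{proof}

Let $\cT(U)$ be the smallest vector space which contains the components of $U-c$ and is closed under products and under the heat operator $e^\Delta$.

\begin{lemma}\label{lem:AU}
There is a smallest Laplacian algebra $\cA(U)$ for which $U$ is symmetric, and $L^2_{\cA(U)}$ is the closure of $\cT(U)$. A Euclidean motion preserves $U$ if and only if it fixes every element of $\cA(U)$.
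\end{lemma}

\begin{proof}
The algebra $\cT(U)\subset L^2\cap C_0$ contains the positive function $f_0=e^\Delta|U-c|^2$. Let $\mathcal S$ be the completed $\sigma$-algebra that $\cT(U)$ generates. Since $\R+\cT(U)$ is dense in $L^2(\mathcal S,f_0^2\,dx)$, the closure of $\cT(U)$ is $L^2(\mathcal S,dx)$. This space is invariant under $e^\Delta$, hence under all $e^{t\Delta}$.

Let $\cA$ be the algebra of $\mathcal S$-measurable polynomials. For compactly supported $f\in L^2(\mathcal S)$,
\[
(4\pi t)^{d/2}e^{t\Delta}f=\sum_{k\ge0}\frac{(-4t)^{-k}}{k!}\,p_{k,f},\qquad p_{k,f}(x)\bydef\int|x-y|^{2k}f(y)\,dy .
\]
Letting $t\to\infty$ shows inductively that $p_{k,f}\in\cA$. Taking $k=1$ and $f=(f_0-\epsilon)_+$ with $\epsilon$ small, we find $|x-x_0|^2\in\cA$ for some $x_0$. Thus the balls $B_R(x_0)$ lie in $\mathcal S$. For $p\in\cA$, the polynomial $e^{t\Delta}p=p+t\Delta p+\cdots$ is the limit of $e^{t\Delta}(p1_{B_R(x_0)})$, so $\Delta p\in\cA$. Hence $\cA$ is a Laplacian algebra.

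The expansion also shows that $e^{t\Delta}f$ is $\cA$-symmetric. Such functions are dense in $L^2(\mathcal S)$, so $L^2(\mathcal S)=L^2_\cA$. If $U$ is $\cA'$-symmetric, then $\cT(U)\subset L^2_{\cA'}$, and $\cA\subset\cA'$ by Lemma~\ref{lem:structure}(b). Finally, a motion preserves $U$ if and only if it fixes $\cT(U)$ pointwise.
\end{proof}

If $U$ is $\cA$-symmetric, the orthogonal projection onto $L^2_\cA$ commutes with $L$ and $L^*$. As $L$ is a compact perturbation of the invertible operator $\Delta+D\bN(c)$, its restriction is Fredholm of index zero. Therefore
\begin{equation}\label{eq:fredholm}
L\text{ is invertible on $\cA$-symmetric functions}\iff\ker L^*\perp L^2_\cA .
\end{equation}

\begin{lemma}\label{lem:rigid}
Suppose that $U$ is $\cA$-symmetric and that $L$ is invertible on $\cA$-symmetric functions. Then $U$ is isolated, in the supremum norm, among $\cA$-symmetric localized solutions, and it persists as such under $C^1$-small perturbations of $\bN$. If $\cA=\cA(U)$, then $\cA$ is rigid.
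\end{lemma}

\begin{proof}
The zero $c$ is isolated and persists. After applying $(\Delta+D\bN(c))^{-1}$ to the equation, the first two claims follow from the implicit function theorem in $L^2_\cA\cap C_0$. Closeness in the supremum norm suffices for isolation, because the difference $W$ of two solutions satisfies $\|LW\|_{L^2}=o(1)\|W\|_{L^2}$ as $\|W\|_\infty\to0$.

Let $\cA=\cA(U)$ have center $0$. It contains no linear function $a\cdot x\ne0$. Otherwise $2a\cdot\nabla U=[\Delta,a\cdot x](U-c)$ would be a nonzero symmetric element of $\ker L$.

Let $Z$ be a derivation commuting with $\Delta$. Since $2\nabla f\cdot\nabla g=\Delta(fg)-f\Delta g-g\Delta f$, it is also a derivation for the product $\nabla f\cdot\nabla g$. Applying it to $|\nabla|x|^2|^2=4|x|^2$ gives
\begin{equation}\label{eq:Zr}
x\cdot\nabla\bigl(Z|x|^2\bigr)=Z|x|^2 .
\end{equation}
So $Z|x|^2$ is linear, and hence zero. Then $Z$ preserves degrees and each $\cA_\ell$. The automorphisms $e^{sZ}$ of $\cA$ preserve the mean over $\Sp$, hence all norms $L^{2k}(\Sp)$ and $L^\infty(\Sp)$. Acting on each sphere, they extend to a strongly continuous group of multiplicative isometries of $L^2_\cA\cap C_0$ which commutes with $\Delta$. Thus $c+e^{sZ}(U-c)$ is a continuous family of symmetric solutions, and it must be constant. Consequently $e^{sZ}$ fixes $\cT(U)$, hence all of $L^2_\cA$, and $Z=0$.
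\end{proof}

\section{The transversality argument}\label{sec:transversality}

In view of \eqref{eq:fredholm} and Lemma~\ref{lem:rigid}, the probabilistic half of Theorem~\ref{thm:main} reduces to the following statement.

\begin{proposition}\label{prop:main}
Let $q\ge2$ and let $\bN$ be given by \eqref{eq:random}. Almost surely, $\ker L^*\perp\cT(U)$ for every localized solution $U$.
\end{proposition}

Until this is proven, $\bN$ is entire, $U$ is a localized solution and $\psi=(\psi_1,\hat\psi)\in\ker L^*$. Both $U$ and $\psi$ are real analytic. After relabelling, $\varphi\bydef U_1$ is not constant. We fix an open interval $I$ whose closure consists of regular values in the range of $\varphi$ and does not contain $c_1$.

\subsection{Formulation of the control system}

For $t\in I$ the level set $\Sigma_t=\{\varphi=t\}$ is a compact analytic hypersurface, possibly disconnected, with normal $\nu=\nabla\varphi/|\nabla\varphi|$ and mean curvature $\kappa=\operatorname{div}\nu$. When $d=1$ it is a finite set, and $\kappa$ and all tangential derivatives vanish. It carries the data
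\[
z=(\rho,w,v),\qquad\rho\bydef\tfrac12|\nabla\varphi|^2,\quad w\bydef(U_2,\dots,U_q),\quad v\bydef\partial_\nu w .
\]
In general, a \emph{state} $S=(\iota,z)$ consists of a cooriented embedding $\iota$ of a closed $(d-1)$-manifold $\Sigma$ in $\R^d$, and a map $z:\Sigma\to\R^{2q-1}$ with $\rho>0$. A \emph{field} $X$ assigns to each state a variation $(\delta\iota,\delta z)$, which depends analytically on finitely many derivatives of $S$ and is compatible with reparametrizations of $\Sigma$. The bracket is $[X,X']\bydef dX'\cdot X-dX\cdot X'$. We write $p\,\partial_\rho$ for the field whose only nonzero component is $\delta\rho=p$, and likewise for the other components of $z$.

For functions $E=E(\rho)$ and $g=(g_1,\hat g):\R^{q-1}\to\R^q$, define the fields
\begin{align*}
\sD_E&:\quad\delta\iota=E'\nu,\quad\delta\rho=-\kappa E,\quad\delta w=E'v,\quad\delta v=-\kappa E'v-\operatorname{div}_\Sigma(E'\nabla_\Sigma w),\\
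\sK_g&\bydef g_1(w)\,\partial_\rho+(2\rho)^{-1/2}\,\hat g(w)\cdot\partial_v ,
\end{align*}
and set $\sD\bydef\sD_{\sqrt{2\rho}}$. Parametrize the level sets by $\dot\iota=\alpha\nu$ with $\alpha=(2\rho)^{-1/2}$. Then $\dot\nu=-\nabla_\Sigma\alpha$, so every function $f$ on $\R^d$ satisfies
\[
\tfrac{d}{dt}\partial_\nu f=\alpha\,(\Delta f-\kappa\,\partial_\nu f-\Delta_\Sigma f)-\nabla_\Sigma\alpha\cdot\nabla_\Sigma f .
\]
Applying this to the components of $U$, we see that the state $S(t)$ of the solution obeys
\begin{equation}\label{eq:flow}
\dot S=F_t(S),\qquad F_t\bydef\sD-\sK_{\bN(t,\cdot)} .
\end{equation}

Next we pair $\psi$ with variations of $S(t)$. Subtracting an infinitesimal reparametrization, we may assume $\delta\iota=\beta\nu$. Put $u=(t,w)$ and $u'=(\sqrt{2\rho},v)$, and define
\begin{equation}\label{eq:pairing}
\begin{gathered}
V\bydef\delta u-\beta u',\qquad V'\bydef\delta u'+\beta\bigl(\bN(u)+\kappa u'+\Delta_\Sigma u\bigr)+\nabla_\Sigma\beta\cdot\nabla_\Sigma u,\\
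\Omega_t(\delta\iota,\delta z)\bydef\int_{\Sigma_t}\bigl(\psi\cdot V'-\partial_\nu\psi\cdot V\bigr),\qquad\Theta_X(t)\bydef\Omega_t\bigl(X(S(t))\bigr).
\end{gathered}
\end{equation}
If the variation comes from a family $U_\epsilon$ of local solutions of \eqref{eq:elliptic} with $U_0=U$, then $V$ and $V'$ are the value and the normal derivative of $\partial_\epsilon U_\epsilon|_{\epsilon=0}$ on $\Sigma_t$. When $\delta\iota=0$, the pairing reduces to
\begin{equation}\label{eq:vertical}
\Omega_t(0,\delta z)=\int_{\Sigma_t}\Psi\cdot\delta z,\qquad\Psi\bydef\bigl(\psi_1/|\nabla\varphi|,\,-\partial_\nu\hat\psi,\,\hat\psi\bigr).
\end{equation}

\begin{lemma}\label{lem:evolution}
For every field $X$ and every $t\in I$, we have $\frac{d}{dt}\Theta_X(t)=\Theta_{[F_t,X]}(t)$.
\end{lemma}

\begin{proof}
Fix $t_0$. By the Cauchy-Kovalevskaya theorem, the analytic states $S(t_0)+\epsilon X(S(t_0))$ are the data of solutions $U_\epsilon$ near $\Sigma_{t_0}$, analytic in $\epsilon$. Let $J(t)$ be the $\epsilon$-derivative of their states at $\epsilon=0$. By \eqref{eq:flow} we have $\dot J=dF_t\cdot J$, and by Green's formula $\Omega_t(J(t))$ is constant. Since $X(S(t))-J(t)$ vanishes at $t_0$,
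\[
\tfrac{d}{dt}\Theta_X(t_0)=\tfrac{d}{dt}\Omega_t\bigl(X(S(t))-J(t)\bigr)\big|_{t=t_0}=\Omega_{t_0}(dX\cdot F_{t_0}-dF_{t_0}\cdot X).\qedhere
\]
\end{proof}

\subsection{The bracket identities}

A \emph{word} is a field $[X_1,[X_2,\dots,[X_k,\sK_g]\dots]]$ with $k\ge0$, where each $X_i$ is $\sD$ or some $\sK_{g'}$, and $g$ and all the $g'$ are monomial maps. There are countably many words, and they do not depend on $\bN$.

\begin{lemma}\label{lem:words}
Almost surely, for all $U$, $\psi$ and $I$ as above, $\Theta_X\equiv0$ on $I$ for every word $X$.
\end{lemma}

\begin{proof}
\emph{Differentiating identities.} For a word $X$, set $\Xi_t(U,\psi,\bN)\bydef\Theta_{[F_t,X]}(t)$. By \eqref{eq:pairing} this makes sense whether or not $U$ and $\psi$ solve any equation, provided that $t\neq c_1$ is a regular value of $U_1$. For distinct rationals $t_1,\dots,t_m$, with $m\ge0$, consider
\[
\cF(U,\psi,\bN)\bydef\bigl(\Delta U+\bN(U),\ \Delta\psi+D\bN(U)^T\psi,\ \Xi_{t_1},\dots,\Xi_{t_m}\bigr).
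\]
Here $(U,\psi)$ ranges over the open subset of $(\R^q\oplus H^s)\times H^s$ on which the $\Xi_{t_j}$ are defined and $D\bN(c)$ has no eigenvalue in $[0,\infty)$, where $c=U(\infty)$. The target is $(\R^q\oplus H^{s-2})\times H^{s-2}\times\R^m$. The derivative in $(U,\psi)$ is Fredholm, and $\cF$ has any prescribed finite smoothness once $s$ is large. By elliptic regularity, the zeros of $\cF$ and the kernels of its derivatives there do not depend on $s$.

Apply Lemma~\ref{lem:sard}, for each $r$, with $\omega_j$ as the parameter and the other coefficients frozen. The exceptional condition in that lemma can be expressed through dimensions of kernels. The exceptional set of sequences $\omega$ is thus a projection of a Borel set, and is measurable. By Fubini's theorem it is null. There are countably many maps $\cF$, including the relabellings of the components. So almost surely, at every zero of every $\cF$,
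\begin{equation}\label{eq:range}
\partial_\bN\cF\cdot\bG\in\Ran\partial_{(U,\psi)}\cF\qquad\text{for all polynomials }\bG .
\end{equation}

If $\bG(c)=0$, the preimage in \eqref{eq:range} has no constant part. Integration by parts on $\Sigma_{t_j}$ shows that the derivative of $\Xi_{t_j}$ in $(U,\psi)$ is continuous for the $C^1$ norm. Hence, for $p>\max(d,2)$, the derivative $\partial_{(U,\psi)}\cF$ extends to a Fredholm operator
\[
\mathcal L:W^{2,p}\times W^{2,p}\to L^p\times L^p\times\R^m .
\]
Its range is closed, so it contains $\partial_\bN\cF\cdot\bG$ for every smooth $\bG$ with $\bG(c)=0$.

\emph{The fields $\sK_g$.} Take $m=0$ and $\bG(t,w)=a(t)g(w)$ with $a\in C_c^\infty(I)$. Then $\bG(U)$ lies in the range of $L$, and the coarea formula gives
\[
0=\int_{\R^d}\psi\cdot\bG(U)=\int_Ia(t)\,\Theta_{\sK_g}(t)\,dt .
\]
Thus $\Theta_{\sK_g}\equiv0$.

\emph{The induction step.} Suppose $\Theta_X\equiv0$ for a word $X$. By Lemma~\ref{lem:evolution}, $(U,\psi)$ is a zero of $\cF$ for any rationals $t_1,\dots,t_m\in I$. Fix $j$, a monomial map $g$, and $A\in C_c^\infty(\R)$ with $A(0)=0$ and $A'(0)=1$. For large $k$ put
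\[
A_k(t)\bydef\frac{A(k(t-t_j))}{k},\qquad\bG_k\bydef A_k'(t)g(w),\qquad\eta_k\bydef-A_k(\varphi)\,\frac{g(w)\cdot\psi}{|\nabla\varphi|^2}\,e_1 .
\]
We compute $\partial_\bN\cF\cdot\bG_k+\mathcal L(0,\eta_k)$, which belongs to $\Ran\mathcal L$.

The first component is $\bG_k(U)$, and the second is $D\bG_k(U)^T\psi+L^*\eta_k$. In the second, the two terms $\pm A_k''(\varphi)(g\cdot\psi)e_1$ cancel. So both components are uniformly bounded and supported in $\{|\varphi-t_j|\le C/k\}$, and they tend to zero in $L^p$.

The components belonging to $t_i$ with $i\ne j$ vanish. For $t_j$, let $\beta$ be the normal velocity of $[F_{t_j},X]$. The nonlinearity enters $\Xi_{t_j}$ through $F_{t_j}$ and through $V'$ in \eqref{eq:pairing}, so
\[
\partial_\bN\Xi_{t_j}\cdot\bG_k=-\Theta_{[\sK_g,X]}(t_j)+\int_{\Sigma_{t_j}}\beta\,g\cdot\psi .
\]
On $\Sigma_{t_j}$ we have $\eta_k=0$, $\partial_\nu\eta_k=-(g\cdot\psi)e_1/|\nabla\varphi|$ and $V_1=-\beta|\nabla\varphi|$. Hence $\partial_\psi\Xi_{t_j}\cdot\eta_k=-\int_{\Sigma_{t_j}}\beta\,g\cdot\psi$. Letting $k\to\infty$, we obtain
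\[
\bigl(0,\,0,\,\Theta_{[\sK_g,X]}(t_j)\,e_j\bigr)\in\Ran\mathcal L .
\]

If $\Theta_{[\sK_g,X]}(t_j)\ne0$ for $j=1,\dots,m$, the common kernel of the first two components of $\mathcal L$ therefore has dimension at least $m$. That kernel is finite dimensional and does not depend on the $t_j$. So $\Theta_{[\sK_g,X]}$ vanishes at all but finitely many rationals in $I$, and by continuity everywhere in $I$. Summing the Taylor series of $\bN(t,\cdot)$ gives $\Theta_{[\sK_{\bN(t,\cdot)},X]}(t)=0$. Then Lemma~\ref{lem:evolution} yields $\Theta_{[\sD,X]}\equiv0$ as well.
\end{proof}

\subsection{The Lie algebra of the control system}

From now on we assume the conclusion of Lemma~\ref{lem:words}. Write $z=(z_1,\dots,z_n)$ and $\partial_i=\partial_{z_i}$, where $n=2q-1\ge3$. This is where the hypothesis $q\ge2$ is used.

Let $\kappa_s$ and $\Delta_s$ be the mean curvature and the Laplace-Beltrami operator of the parallel embedding $\iota+s\nu$. The \emph{geometric operators} are $\partial_s^k\Delta_s|_{s=0}$ and multiplication by $\partial_s^k\kappa_s|_{s=0}$, for $k\ge0$. An \emph{expression} $p[f]$ is built from $1$ and the components of a function $f$ on $\Sigma$ by finitely many linear combinations, products and geometric operators.

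\begin{lemma}\label{lem:lie}
Let $t\in I$, let $i\ne j$, and let $g(z)$ be a polynomial independent of $z_i$. For every expression $p$ in one scalar function,
\begin{equation}\label{eq:orthogonal}
\int_{\Sigma_t}\bigl(\Psi_j-\partial_jg(z)\,\Psi_i\bigr)\;p[z_i+g(z)]=0 .
\end{equation}
\end{lemma}

\begin{proof}
The words span the ideal generated by the $\sK_g$ in the Lie algebra generated by $\sD$ and the $\sK_g$. In particular their span is a Lie algebra. It contains $g(w)\partial_\rho$ for all polynomials $g$. Since $[\partial_\rho,\sD_E]=\sD_{E'}$, it also contains $\sD_E$ and $E(\rho)\partial_{v_j}$ for all $E\in\rho^{-1/2}\R[\rho^{-1}]$. These functions are dense in $C^\infty(0,\infty)$, and an iterated bracket evaluated at a given state depends continuously on the functions $E$ in it. Hence $\Theta_X\equiv0$ for all $X$ in the Lie algebra $\fl$ generated by
\[
\sD_E,\qquad E(\rho)\,\partial_{v_j},\qquad g(w)\,\partial_\rho\qquad(E,\ g\text{ polynomials}).
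\]
All fields in $\fl$ are polynomial in $z$ and its derivatives, so we may drop the restriction $\rho>0$. The choice $E=1$ gives $\kappa\partial_\rho\in\fl$. The choice $E=\rho$ gives the field
\[
\sD_*:\quad\delta\iota=\nu,\quad\delta\rho=-\kappa\rho,\quad\delta w=v,\quad\delta v=-\kappa v-\Delta_\Sigma w .
\]

\emph{Linear fields.} We compute
\begin{gather*}
[\partial_{v_j},\sD_E]+[\kappa\partial_\rho,E\partial_{v_j}]=E'\partial_{w_j},\qquad\bigl[[\kappa\partial_\rho,\rho\partial_{w_j}],w_j^2\partial_\rho\bigr]=2\kappa w_j\partial_\rho,\\
[\sD_*,w_j\partial_\rho]=(v_j+\kappa w_j)\partial_\rho .
\end{gather*}
So $\fl$ contains $\rho\partial_{w_j}$, $\rho\partial_{v_j}$, $w_j\partial_\rho$ and $v_j\partial_\rho$. Their brackets give $z_i\partial_j\in\fl$ for all $i\neq j$.

\emph{Shears.} Suppose $g(z)\partial_i\in\fl$, with $g$ a polynomial independent of $z_i$. The pull-back of $X\in\fl$ under the shear $z_i\mapsto z_i+\tau g(z)$ is a polynomial in $\tau$, whose coefficients are multiples of the iterated brackets of $g\partial_i$ with $X$. So $\fl$ is invariant under this shear. In particular $\fl$ is invariant under $SL_n(\R)$. From $\rho^k\partial_{v_1}\in\fl$ we deduce that $\lambda(z)^k\partial_i\in\fl$ for every linear form $\lambda$ independent of $z_i$. Powers of linear forms span all polynomials. Therefore $\fl$ contains every such field $g(z)\partial_i$, and is invariant under all polynomial shears.

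\emph{Operators.} Let $\mathfrak R$ be the set of linear differential operators $T$ on $\Sigma$, depending only on $\iota$, such that $(Tz_i)\partial_j\in\fl$ for one pair $i\ne j$. By $SL_n(\R)$-invariance this then holds for all such pairs. The set $\mathfrak R$ is an algebra, because
\[
[(Tz_1)\partial_2,(T'z_2)\partial_3]=(T'Tz_1)\partial_3 .
\]
We saw above that $\kappa\in\mathfrak R$. If $\dot T$ denotes the derivative of $T$ in the direction $\delta\iota=\nu$, then
\[
[\sD_*,v_1\partial_\rho]=-(\Delta_\Sigma w_1)\partial_\rho,\qquad[\sD_*,(Tw_1)\partial_\rho]=(\dot Tw_1+Tv_1+\kappa Tw_1)\partial_\rho .
\]
So $\Delta_\Sigma\in\mathfrak R$, and $\mathfrak R$ is closed under $T\mapsto\dot T$. Thus $\mathfrak R$ contains all geometric operators.

\emph{Expressions.} For expressions $p=p[z_1]$ and $p'=p'[z_1]$ we have
\[
[p\,\partial_2,(Tz_2)\partial_3]=(Tp)\partial_3,\qquad\bigl[p\,\partial_2,[p'\partial_2,z_2^2\partial_3]\bigr]=2pp'\partial_3,\qquad[p\,\partial_3,z_3\partial_2]=p\,\partial_2 .
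\]
By induction $p[z_1]\partial_2\in\fl$ for every $p$, and likewise $p[z_i]\partial_j\in\fl$. The pull-back of this field under $z_i\mapsto z_i+g(z)$ is $p[z_i+g(z)]\,(\partial_j-(\partial_jg)\,\partial_i)$. Now \eqref{eq:orthogonal} follows from \eqref{eq:vertical}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Lemma~\ref{lem:lie} involves expressions in a single scalar function. We now show that one such function can encode all of $z$.

Fix $\Sigma=\Sigma_t$. For an analytic function $f$ on $\Sigma$, let $\cB(f)$ be the closure in $C^\infty(\Sigma)$ of the set of expressions $p[f]$. It is an algebra, closed under the geometric operators and under composition with smooth functions. Let $P_k$ be the orthogonal projections onto the eigenspaces of $\Delta_\Sigma$. We claim that
\begin{equation}\label{eq:Pk}
P_k\cB(f)\subset\cB(f).
\end{equation}
Indeed, let a distribution $h$ annihilate $\cB(f)$, and let $b=p[f]$. As $b$ is analytic, $\|\Delta_\Sigma^jb\|_{L^2}\le C^{j+1}(2j)!$. So $s\mapsto\langle h,\cos(s\sqrt{-\Delta_\Sigma})b\rangle$ is real analytic on $\R$, with vanishing Taylor series at $0$. It is therefore zero, and $\langle h,P_kb\rangle=0$ for all $k$. The Hahn-Banach theorem gives \eqref{eq:Pk}.

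It follows that the $L^2$-orthogonal projection $\pi_f$ onto the closure of $\cB(f)$ commutes with $\Delta_\Sigma$, and maps $C^\infty(\Sigma)$ into $\cB(f)$.

\begin{lemma}\label{lem:encode}
For all $i$ and $k$ there is a polynomial $g(z)$, independent of $z_i$, such that $P_k\cB(z_i+\tau g(z))=P_k\cB(z)$ for all but finitely many $\tau\in\R$.
\end{lemma}

\begin{proof}
Let $\hat z$ consist of the components other than $z_i$, and let $\epsilon>0$. Cut the range of $\hat z$ into finitely many Borel sets of diameter less than $\epsilon$. Let $g_0$ equal $lC$ on the $l$-th set, where $C>\max z_i-\min z_i$. The value of $z_i+g_0(\hat z)$ determines both $z_i$ and $l$. Hence $|\chi(z_i+g_0(\hat z))-z|\le\epsilon$ for some bounded smooth $\chi:\R\to\R^n$. Approximating $g_0(\hat z)$ in measure by polynomials in $\hat z$, and letting $\epsilon\to0$, we obtain $f_m=z_i+g_m(\hat z)$ with $g_m$ polynomial and $\pi_{f_m}z\to z$ in $L^2$.

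Let $\mathcal C$ be the set of smooth $b$ such that $\pi_{f_m}b\to b$ in $L^2$. The $\pi_{f_m}$ are contractions of every $H^s(\Sigma)$, so this convergence holds in $C^\infty$. Thus $\mathcal C$ is the set of $C^\infty$ limits of sequences $b_m\in\cB(f_m)$. It is a closed algebra, preserved by the geometric operators, and it contains the components of $z$. Hence $\mathcal C\supset\cB(z)\supset P_k\cB(z)$.

The projection $\pi_{f_m}$ maps the finite dimensional space $P_k\cB(z)$ into its subspace $P_k\cB(f_m)$, and tends to the identity there. So the two spaces coincide for some $m$, and we take $g=g_m$. Choose expressions $p_l$ such that the vectors $P_kp_l[z_i+\tau g]$ form a basis of $P_k\cB(z)$ at $\tau=1$. Their determinant is a nonzero polynomial in $\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $b\in P_k\cB(z)$, let $i\ne j$, and take $g$ from Lemma~\ref{lem:encode}. By \eqref{eq:orthogonal} and \eqref{eq:Pk}, we have $\int_\Sigma(\Psi_j-\tau\,\partial_jg\,\Psi_i)\,b=0$ for all but finitely many $\tau$. Hence $\int_\Sigma\Psi_jb=0$. Summing over $k$, every $\Psi_j$ is orthogonal to $\cB(z)$. Since $|\nabla\varphi|^{-1}\in\cB(z)$, we obtain
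\begin{equation}\label{eq:level}
\int_{\Sigma_t}\frac{b\,\psi}{|\nabla\varphi|}=0\qquad\text{for all }b\in\cB(z).
\end{equation}

Let $\cD$ be the smallest vector space which contains the components of $U-c$ and is closed under products and under $\Delta$. In the coordinates $\iota+s\nu$ near $\Sigma_t$ we have $\Delta=\partial_s^2+\kappa_s\partial_s+\Delta_s$. So the functions all of whose $s$-derivatives at $s=0$ lie in $\cB(z)$ form an algebra preserved by $\Delta$. By \eqref{eq:elliptic} and induction on the order of the derivative, it contains the components of $U$. Hence every $f\in\cD$ restricts to an element of $\cB(z)$. Integrating \eqref{eq:level} over $t\in I$ gives
\begin{equation}\label{eq:collar}
\int_{\{\varphi\in I\}}f\,\psi=0\qquad\text{for all $f$ in the $L^2$-closure }\overline\cD .
\end{equation}

By Lemma~\ref{lem:decay}, each $f\in\cD$ satisfies $e^{\delta|\xi|}\hat f\in L^1\cap L^2$ for some $\delta>0$. As in the proof of \eqref{eq:Pk}, it follows that $\overline\cD$ is invariant under $\cos(s\sqrt{-\Delta})$, and hence under $e^\Delta$. The bounded elements of $\overline\cD$ form an algebra. Therefore $\cT(U)\subset\overline\cD$, and $L^2_{\cA(U)}\subset\overline\cD$.

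Finally, the projection of $\psi$ onto $L^2_{\cA(U)}$ also lies in $\ker L^*$, so it satisfies \eqref{eq:collar}. Taking its own components for $f$, we see that it vanishes on $\{\varphi\in I\}$. Being analytic, it vanishes identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to show that the conclusion of Proposition~\ref{prop:main} holds on a residual subset of $C^k$. It holds on a dense subset, since $\bN_0$ is any polynomial and the $\epsilon_j$ may be arbitrarily small. We show that it fails on a countable union of closed sets.

The space $\cT(U)$ is spanned by countably many functions $\mathsf t[U-c]$, where $\mathsf t$ is a composition of products and heat operators. For each $\mathsf t$ and each integer $m\ge1$, consider the set of $\bN$ which admit a localized solution $U$ and $\psi\in\ker L^*$ with
\begin{gather*}
|c|\le m,\qquad\operatorname{dist}\bigl(\operatorname{spec}D\bN(c),[0,\infty)\bigr)\ge1/m,\\
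|U-c|+|\psi|\le me^{-|x|/m},\qquad\Bigl|\int\psi\;\mathsf t[U-c]\Bigr|\ge1/m .
\end{gather*}
By Lemma~\ref{lem:decay}, the union of these sets is exactly the set where the conclusion fails. Each of them is closed in $C^1$. Indeed, along a convergent sequence of nonlinearities, elliptic estimates and the uniform decay give a subsequence of $(c,U-c,\psi)$ whose last two entries converge in $L^2\cap L^\infty$. All conditions pass to the limit, and the last one prevents the limit from being constant.
\end{proof}

\section{Realization of rigid algebras}\label{sec:realization}

In this section we prove Theorem~\ref{thm:converse}. The first component of the solution will be radial, and will supply radial coefficients to the equation for the second.

Let $\cA$ be rigid with center $0$. Then $\cA_1=0$, since a linear element $a\cdot x$ would give the derivation $a\cdot\nabla$. For a subcritical $p>1$, let $Q$ be the positive, radially decreasing solution of $\Delta Q-Q+Q^p=0$. The kernel of $\Delta-1+pQ^{p-1}$ is spanned by the $\partial_jQ$, see \cite{Kwong,CGNT}. So this operator is invertible on $\cA$-symmetric functions. If $\cA=\R[|x|^2]$, apply Lemma~\ref{lem:rigid} to $U=(Q,0,\dots,0)$ and $\bN(u)=-u+|u_1|^{p-1}u_1e_1$. From now on $\cA\neq\R[|x|^2]$, which forces $d\ge2$.

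The restriction $\cA^\Sp=\bigoplus_\ell\cA_\ell$ of $\cA$ to $\Sp$ is an infinite dimensional, finitely generated integral domain. Let $\cK$ be its field of fractions.

\begin{lemma}\label{lem:Pi}
There are $m$, a point $Y=(Y_0,\dots,Y_m)\in\mathcal Y\bydef\bigoplus_{\ell\le m}\cA_\ell$ and a polynomial $\varpi$ on $\R^{m+1}$ with the following properties. The $Y_\ell$ generate $\cA$ as a Laplacian algebra with center $0$, and $Y$ is a nondegenerate minimum of
\[
\Pi:\mathcal Y\to\R,\qquad\Pi(y)\bydef\int_\Sp\varpi\bigl(y_0(\theta),\dots,y_m(\theta)\bigr)\,d\theta .
\]
\end{lemma}

\begin{proof}
The differential operators of order at most two on $\cK$ form a finite dimensional vector space over $\cK$. A nonzero one is nonzero on infinitely many $\cA_\ell$. Otherwise it would have finite rank on $\cA^\Sp$. So would its iterated commutators with elements of $\cA^\Sp$, and among these is a nonzero multiplication operator. We can therefore pick finitely many $Y_\ell\in\cA_\ell$, of distinct degrees, such that no nonzero operator of order at most two annihilates all of them.

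Let $\cA'$ be the Laplacian algebra they generate; its restriction to $\Sp$ is infinite dimensional. If $\cA'\ne\cA$, some nonzero $y\in\cA^\Sp$ is orthogonal to $\cA'$ on $\Sp$, and so is the infinite dimensional space $y\cA'$. Hence $\cA'_\ell\ne\cA_\ell$ for infinitely many $\ell$, and we enlarge $\cA'$ by adding some $Y_\ell$ of an unused degree. This process stops, because the union of an increasing chain of Laplacian algebras is finitely generated. We set $Y_\ell=0$ in the remaining degrees up to the largest one used, which we call $m$.

Let $s_1,\dots,s_k$ generate the ideal of polynomial relations among $Y_0,\dots,Y_m$ on $\Sp$, and put $\varpi=\sum s_i^2$. If $y$ lies in the kernel of the Hessian of $\Pi$ at $Y$, then $\sum_\ell\partial_\ell s_i(Y)\,y_\ell=0$ for all $i$. So $ZY_\ell=y_\ell$ defines a derivation $\R[Y]\to\cK$, which extends to a derivation of $\cK$. The operator $[\Delta_\Sp,Z]$ has order at most two and annihilates each $Y_\ell$, hence it is zero. The $Y_\ell$ generate $\cA^\Sp$ under products and $\Delta_\Sp$, so $Z$ preserves $\cA^\Sp$ and each $\cA_\ell$. Extended by homogeneity, $Z$ is a derivation of $\cA$ commuting with $\Delta$. By rigidity $y=0$.
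\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Take the potential $V$, the profiles $R_\ell$ and the interval $J$ of Lemma~\ref{lem:potential}. The $\cA$-symmetric kernel of $\Delta+V$ consists of the functions $w_y=\sum_\ell R_\ell(r)y_\ell(\theta)$ with $y\in\mathcal Y$. The monomials of a given degree in the $R_\ell$ are linearly independent on $J$. We can thus choose finitely many $b_j\in C_c^\infty(J)$ such that $P(r,w)\bydef\sum_jb_j(r)w^j$ satisfies
\[
\int_JP\Bigl(r,\sum_\ell R_\ell(r)\zeta_\ell\Bigr)r^{d-1}\,dr=\varpi(\zeta)\qquad\text{for all }\zeta\in\R^{m+1}.
\]
Then $\int_{\R^d}P(|x|,w_y)\,dx=\Pi(y)$. Consider the equation
\[
\Delta w+V(|x|)w=\epsilon\,\partial_wP(|x|,w)
\]
on $\cA$-symmetric functions. After division by $\epsilon$, its Lyapunov-Schmidt reduction reads $\nabla\Pi(y)+O(\epsilon)=0$, with an error that is smooth in $(y,\epsilon)$. By Lemma~\ref{lem:Pi}, for small $\epsilon\ne0$ there is a solution $w_\epsilon=w_Y+O(\epsilon)$ with invertible linearization in this class.

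Let $r=r(u_1)$ be the inverse of the profile $Q$ on $(0,Q(0))$, and set
\[
\bN(u)\bydef\bigl(-u_1+|u_1|^{p-1}u_1,\ V(r(u_1))u_2-\epsilon\,\partial_wP(r(u_1),u_2),\ -u_3,\dots,-u_q\bigr).
\]
The second component extends smoothly, by $-u_2$ for $u_1\le0$ and by $0$ for $u_1\ge Q(0)$. Then $U=(Q,w_\epsilon,0,\dots,0)$ is a localized solution. Its linearization is triangular, and the diagonal entries are invertible on $\cA$-symmetric functions. By Lemma~\ref{lem:rigid}, every nearby nonlinearity has an $\cA$-symmetric localized solution $\tilde U$ close to $U$.

We have $\cA(\tilde U)\subset\cA$, and this algebra has center $0$ because $\cA_1=0$. Expand $\tilde U_2$ in spherical harmonics on a sphere where no $R_\ell$ vanishes. By Lemma~\ref{lem:structure}(b), $\cA(\tilde U)$ contains the components of some $\tilde Y\in\mathcal Y$, as close to $Y$ as we wish. To generate $\cA$ is an open condition on $Y$, since it suffices to span finitely many homogeneous parts of $\cA$. Hence $\cA(\tilde U)=\cA$.
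\end{proof}

\section{Applications}\label{sec:applications}

By Theorems~\ref{thm:main} and \ref{thm:converse} and Lemma~\ref{lem:AU}, the examples reduce to a study of rigid Laplacian algebras. We take the center to be $0$, and sort the algebras by the transcendence degree $k$ of their field of fractions.

If $k=1$, the gradient of every element is radial, so $\cA=\R[|x|^2]$. This algebra is rigid by \eqref{eq:Zr}.

If $k=d$, we use \cite[Theorem B]{MR}: a maximal Laplacian algebra of transcendence degree $d$ equals $\R[x]^\Gamma$ for a finite group $\Gamma\subset O(d)$. Here maximal means that $\cA$ contains every polynomial which is constant on its common level sets. This always holds, by Lemma~\ref{lem:structure}(b). A derivation $Z$ of $\R[x]^\Gamma$ extends uniquely to a $\Gamma$-invariant rational vector field. The algebra contains local coordinates near a generic point. So $Z$ commutes with $\Delta$ on $\R[x]^\Gamma$ if and only if $[\Delta,Z]=0$, that is, if and only if $Z$ is a Killing field. Hence
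\begin{equation}\label{eq:criterion}
\R[x]^\Gamma\text{ is rigid}\iff\Gamma\text{ preserves no nonzero Killing field.}
\end{equation}

\subsection{Example \ref{ex:plane}: the line and the plane}\label{sec:plane}

For $d\le2$ these two cases are exhaustive. On the line, only $\R[x^2]$ is rigid. In the plane, the cyclic groups of rotations preserve an infinitesimal rotation, $D_1$ preserves a translation, and $D_n$ with $n\ge2$ preserves no nonzero Killing field.

Hyperbolic zeros are isolated, hence countable, and up to Euclidean motions there are countably many rigid algebras. For given $c$ and $\cA$, the solutions with $\cA(U)=\cA$ form a discrete subset of the separable space $c+C_0$, by Theorem~\ref{thm:main} and Lemma~\ref{lem:rigid}. So they are countable, and Theorem~\ref{thm:plane} follows.

\subsection{Example \ref{ex:space}: point groups in three dimensions}\label{sec:space}

Among the finite subgroups of $O(3)$, the groups $C_n$, $C_{nv}$, $C_{nh}$ and $S_{2n}$ preserve the translation along their axis or the rotation about it. All others contain a rotation group $D_n$ with $n\ge2$, and satisfy \eqref{eq:criterion}.

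There remains the case $k=2$. Near a generic point of $\Sp$, all elements of $\cA$ are then functions of a single one, say $f$. This applies to $|\nabla_\Sp f|^2$ and $\Delta_\Sp f$, so the level curves of $f$ are parallel and have constant geodesic curvature. They are thus arcs of coaxial circles, and by analyticity $\cA\subset\R[|x|^2,x_3]$ in suitable coordinates.

The algebra contains a Legendre harmonic $P_\ell$ with $\ell\ge1$. Since $P_\ell^2$ has a nonzero component along $P_2$, it contains $x_3^2$. If it contains some $P_\ell$ with $\ell$ odd, then it contains $x_3$, which occurs in $P_\ell P_{\ell-1}$, and it is not rigid. So the only candidate is $\R[|x|^2,x_3^2]$, the algebra of $D_{\infty h}$. It is rigid. Indeed, $Z|x|^2=0$ by \eqref{eq:Zr}. Applying $Z$ to $|\nabla x_3^2|^2=4x_3^2$ gives $x_3\partial_3Z(x_3^2)=Z(x_3^2)$, so $Z(x_3^2)$ is odd in $x_3$ and must vanish. Countability follows as in Section~\ref{sec:plane}. This proves Theorem~\ref{thm:space}.

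\begin{remark}[Robust solutions]
The lists also constrain individual systems. Let $d\le3$ and $q\ge2$, and suppose that a localized solution $U$ of any system \eqref{eq:elliptic} persists, in the supremum norm, under all small perturbations of $\bN$. Then $U$ is a uniform limit of solutions $U_j$ of generic systems, whose symmetry groups lie in shrinking neighborhoods of that of $U$. A nonzero Killing field preserved by the group of $U$ would have a nonzero average over the group of $U_j$, which is impossible. So the group of $U$ is on the list as well.
\end{remark}

\subsection{Example \ref{ex:octonion}: the octonionic Hopf map}\label{sec:octonion}

We recall the following facts, see \cite{Radeschi}. There are symmetric $16\times16$ matrices $C_1,\dots,C_9$ with $C_iC_j+C_jC_i=2\delta_{ij}I$, which generate the full matrix algebra and satisfy $C_1\cdots C_9=\pm I$. The Hopf map $h:\R^{16}\to\R^9$, given by $h_i(x)=x\cdot C_ix$, is onto and satisfies $|h(x)|=|x|^2$.

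From $\Delta h_i=0$ and $\nabla h_i\cdot\nabla h_j=4|x|^2\delta_{ij}$, we see that $\Delta$ acts on functions of $y=h(x)$ as $4|y|\Delta_y$. Let $\Lambda\cong(\mathbb Z/2)^4$ act diagonally on $\R^9$ through nine distinct nontrivial characters whose product is nontrivial. The $\Lambda$-invariant polynomials in $|y|$ and $y$ pull back to a Laplacian algebra $\cA$ on $\R^{16}$.

This algebra is rigid. Its elements are even, so a derivation $Z$ commuting with $\Delta$ satisfies $Z|y|=0$ by \eqref{eq:Zr}. As for \eqref{eq:criterion}, $Z$ extends to a $\Lambda$-invariant vector field with coefficients in the field $\R(y,|y|)$. It commutes with $\Delta_y$, so it is a Killing field of $\R^9$. Since the characters are distinct and nontrivial, $Z=0$.

Let $\Gamma\subset O(16)$ be the group of motions fixing $\cA$ pointwise. For $\gamma\in\Gamma$ we have $h(\gamma x)\in\Lambda h(x)$ for all $x$, so by analyticity $h\circ\gamma=\lambda h$ for a single $\lambda\in\Lambda$. This means $\gamma^{-1}C_i\gamma=\lambda_iC_i$. Taking the product over $i$ gives $\det\lambda=1$, and $\lambda=I$ forces $\gamma=\pm I$. Hence $|\Gamma|\le16$. Since $\pm I\in\Gamma$, the algebra of matrices commuting with $\Gamma$ has dimension
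\[
\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}(\operatorname{tr}\gamma)^2\ge\frac{2\cdot16^2}{16}=32 .
\]
This algebra is closed under transposition. If all its elements were symmetric, it would be commutative and of dimension at most $16$. So it contains a nonzero skew matrix. Theorem~\ref{thm:octonion} now follows from Theorem~\ref{thm:converse} and Lemma~\ref{lem:AU}.

\appendix

\section{Decay and a consequence of Sard's theorem}

\begin{lemma}\label{lem:decay}
For a localized solution $U$, the function $W=U-c$ and the elements of $\ker L$ and $\ker L^*$ decay exponentially. If $\bN$ is entire, then $e^{\delta|\xi|}\hat W\in L^1\cap L^2$ for some $\delta>0$.
\end{lemma}

\begin{proof}
Let $B=D\bN(c)$. By hyperbolicity, $(-\Delta-B)^{-1}$ is convolution with a kernel $k$ such that $e^{\delta|x|}k\in L^1$ for small $\delta>0$. Each function $f$ in question is bounded and solves $f=k*(Mf)$, with a bounded matrix $M(x)$ tending to zero at infinity. Split $M=M_0+M_1$, with $M_0$ compactly supported and $M_1$ small. Then $f=(1-k*M_1)^{-1}\,k*(M_0f)$, and the Neumann series converges both in $L^\infty$ and in $e^{-\delta|x|}L^\infty$.

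If $\bN$ is entire, then $W$ is a Schwartz function. Put $y_R(\delta)=\int e^{\delta\min(|\xi|,R)}|\hat W|\,d\xi$. The weight is submultiplicative and $|\xi|(|\xi|^2-B)^{-1}$ is bounded. So the equation gives $y_R'\le\Phi(y_R)$, where $\Phi$ is an entire majorant independent of $R$. Thus $y_R(\delta)$ is bounded uniformly in $R$ for small $\delta$. As $\hat W$ is bounded, the $L^2$ estimate follows on halving $\delta$.
\end{proof}

\begin{lemma}\label{lem:sard}
Let $\mathcal X,\mathcal X'$ be separable Hilbert spaces and let $r\ge0$ be an integer. Let $\cF(x,\omega)$ be a $C^{r+1}$ map from an open subset of $\mathcal X\times\R$ to $\mathcal X'$, with $\partial_x\cF$ Fredholm. For almost every $\omega$ there is no $x$ with
\[
\cF(x,\omega)=0,\qquad\dim\ker D\cF(x,\omega)=r,\qquad\partial_\omega\cF\notin\Ran\partial_x\cF .
\]
\end{lemma}

\begin{proof}
Call such a pair $(x,\omega)$ exceptional. Let $\pi$ be the orthogonal projection onto the range of $D\cF$ at one exceptional pair. Near it, $\mathcal M=\{\pi\cF=0\}$ is an $r$-dimensional $C^{r+1}$ manifold containing all zeros of $\cF$. At any exceptional pair in $\mathcal M$, the space $\ker D\cF$ is contained in the tangent space of $\mathcal M$, and equals it by dimension. The third condition says that $d\omega$ vanishes on $\ker D\cF$. So the pair is a critical point of $\omega|_{\mathcal M}$. We conclude by Sard's theorem, since countably many such neighborhoods cover the exceptional pairs.
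\end{proof}

\section{A radial potential with prescribed kernel}

\begin{lemma}\label{lem:potential}
Let $d\ge2$ and $m\ge0$. There is a smooth $V(r)$, equal to $0$ near $r=0$ and to $-1$ for large $r$, such that the $L^2$ kernel of $\Delta+V(|x|)$ consists of the functions $\sum_{\ell\le m}R_\ell(r)y_\ell(\theta)$, with $y_\ell$ any spherical harmonic of degree $\ell$. Moreover, on some open interval $J\subset(0,\infty)$, the profiles $R_0,\dots,R_m$ satisfy no nontrivial homogeneous polynomial relation.
\end{lemma}

\begin{proof}
Put $s=\log r$, $R_\ell=r^{1-d/2}u_\ell(s)$, $W(s)=r^2V(r)$ and $k_\ell=\ell+d/2-1$. The radial equation becomes $u_\ell''+(W-k_\ell^2)u_\ell=0$. Choose $\sigma\in(k_m^2,k_{m+1}^2)$ such that the numbers $\mu_\ell=(\sigma-k_\ell^2)^{1/2}$, $\ell\le m$, are rationally independent. This excludes only countably many $\sigma$, since the $\mu_\ell$ are linearly independent analytic functions of $\sigma$. We describe solutions by their angles $\arg(u_\ell'+i\mu_\ell u_\ell)\in\R/\pi\mathbb Z$ at $s=0$.

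On $[0,\infty)$ let $W=W_++\eta$. Here $W_+\le\sigma$ is smooth, equal to $\sigma$ on $[0,1]$ and to $-e^{2s}$ for large $s$, while $\eta\in C_c^\infty(0,1)$ is small. At $\eta=0$, the derivative in $\eta$ of the angle of the decaying solution is a nonzero multiple of $\int_0^1\eta\,u_\ell^2$. The $u_\ell^2$ have distinct frequencies on $[0,1]$, so they are linearly independent. The angles of the decaying solutions therefore fill an open subset of the torus $(\R/\pi\mathbb Z)^{m+1}$.

On $(-\infty,0]$ let $W(s)=\sigma\chi(s+T)$, where $T>0$ and $\chi$ increases smoothly from $0$ on $(-\infty,-1]$ to $1$ on $[0,\infty)$. The solutions that are regular at $r=0$ have angles $\text{const}_\ell+\mu_\ell T$. By Kronecker's theorem we can match them with the decaying ones for all $\ell\le m$ at once. For $\ell>m$ we have $W<k_\ell^2$, so the regular solution increases and does not decay.

On $(-T,0)$ each $u_\ell$ is a nonzero sinusoid of frequency $\mu_\ell$. A polynomial relation among these sinusoids would hold for all real $s$, and is trivial by Kronecker's theorem. We take $J=(e^{-T},1)$.
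\end{proof}

\end{document}
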